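\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Der}{\operatorname{Der}}

\title[Terao's conjecture for 16 lines without a computer]{A computer-free proof of Terao's conjecture for 16 lines,\\ and for 15 lines with unequal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

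\begin{document}

\begin{abstract}
Anghel and Stan proved Terao's freeness conjecture for $15$ and $16$ lines in the complex projective plane by a computer search through $22\,544\,280$ matroids. We give a short proof by hand for all arrangements of $16$ lines, and for $15$ lines when the nontrivial exponents are not $(7,7)$. The case $(7,7)$ is not proved here, so we recover their theorem only in part. In the cases treated, an arrangement whose characteristic polynomial has integer roots $1,d_1,d_2$, with $d_1\le d_2$, is free exactly when no line carries more than $d_2+1$ intersection points. A counterexample with $16$ lines would give a vector field whose inflection curve consists of the arrangement and a double line, and three short computations exclude this.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be an arrangement of $d$ lines $H=\{\alpha_H=0\}$ in $\PP^2=\PP^2(\CC)$, and put $S=\CC[x,y,z]$. One calls $\cA$ \emph{free} when the graded $S$-module
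\[
D(\cA)=\{\theta\in\Der_\CC(S)\ :\ \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\cA\}
\]
has a basis. The degrees $(1,d_1,d_2)$ of a homogeneous basis are its \emph{exponents}. By a theorem of Terao \cite{Ter81} they are the roots of the characteristic polynomial, so they can be read from the intersection lattice $L(\cA)$. Terao asked whether the same is true of freeness itself.

\begin{conjecture}[Terao, for complex lines; see {\cite[Conj.~4.138]{OT92}}]
A line arrangement in $\PP^2$ whose lattice is isomorphic to that of a free one is free.
\end{conjecture}

Faenzi and Vall\`es \cite{FV14} settled $d\le12$, and Dimca, Ibadula and M\u{a}cinic \cite{DIM19} settled $d=13$. The case $d=14$ was first obtained by computer \cite{BBJKL21,BK23}. Anghel and Stan \cite{AS26a} proved the conjecture for $d=15$ and $d=16$. They reduce it to the types $(d;d_1,d_2)=(15;6,8)$, $(15;7,7)$ and $(16;7,8)$, and then compute the realization spaces of $3$, $6\,091\,145$ and $16\,453\,132$ matroids, respectively. Monteiro, S\'a Earp and Silva \cite{MSS26} report an independent computation of these cases and treat $d=17$. Further computer-assisted work gives a second proof for $16$ lines \cite{AS26b} and reaches $20$ lines \cite{AS26c}.

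We prove the following without a computer.

\begin{maintheorem}
Let $\cA$ be a free arrangement of $15$ or $16$ lines in $\PP^2$ whose exponents are not $(1,7,7)$. Then every line arrangement $\cB$ in $\PP^2$ with $L(\cB)\cong L(\cA)$ is free.
\end{maintheorem}

\begin{corollary}
Terao's conjecture holds for all arrangements of $16$ lines in $\PP^2$.
\end{corollary}

\begin{proof}
The exponents add up to the number of lines, so they are not $(1,7,7)$.
\end{proof}

\subsection*{Strategy}
Suppose that $\cB$ is not free, and let $Q$ be its defining polynomial.
\begin{itemize}
\item In Section~\ref{sec:reduction} we find a vector field of degree $r\le d_1-1$ that is tangent to $\cB$ and has isolated zeros. As a logarithmic field it vanishes on a scheme $Z$ of length $(d_1-r)(d_2-r)$.
\item In Section~\ref{sec:inflection} we write its inflection curve as $QR=0$, where $R\neq0$ has degree $3r-d$ and lies in $\cI_Z^2$.
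\item For $16$ lines, $\deg R\le2$ and $Z$ has length at least $2$, so $R$ is the square of a linear form. We show that the corresponding line can be neither invariant nor non-invariant.
\end{itemize}
No matroids are enumerated, and neither a Hirzebruch-type inequality nor an earlier case of the conjecture is used. The argument gives an explicit criterion for any number of lines.

\begin{theorem}\label{thm:criterion}
Let $\cB$ be a line arrangement in $\PP^2$ with characteristic polynomial $(t-1)(t-d_1)(t-d_2)$, where $d_1\le d_2$ are integers. Assume that $d_2\ge2d_1-6$ and $(d_1,d_2)\ne(6,6)$. Then $\cB$ is free if and only if each of its lines contains at most $d_2+1$ intersection points.
\end{theorem}

\subsection*{Relation to earlier work}
Bounding invariant lines by the inflection curve is classical; see Pereira \cite{Per01}. The closest papers are \cite{AS26b} and \cite{MSS26}. Both apply this curve to Terao's conjecture, and both contain versions of the reduction in Section~\ref{sec:reduction}. The inequality $3r\ge d+2$ is \cite[Thm.~3.1]{MSS26}, and it already implies the $15$-line part of our Main Theorem. The inclusion $R\in\cI_Z^2$ is the residual lemma of \cite[\S4]{AS26b}. That paper also shows that $Z$ has length at most one when $(d,r)=(13,5)$, where $R$ is a conic, and it studies multiple lines in $R$ when $(d,r)=(15,6)$, separating invariant from non-invariant lines as we do. It treats $16$ lines by passing to $15$-line subarrangements and enumerating. Lemmas~\ref{lem:simple} and~\ref{lem:three} below play the role of Abe's bound on the exponents of a balanced multirestriction \cite{Abe13}.

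What we add is a short direct proof that $R$ is never the square of a linear form, and the observation that this disposes of the type $(16;7,8)$. We know of no earlier proof for $16$ lines that avoids a computer search. Everything we need from the papers just named is proved below.

\subsection*{On the missing case}
The Main Theorem falls short of the theorem of \cite{AS26a} by the type $(15;7,7)$. We have no proof by hand for that type, and the proofs we know of remain computer-assisted. Section~\ref{subsec:77} shows where our argument stops.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and the logarithmic bundle}
Let $\cB$ be an arrangement of $d$ lines. We write $m_P$ for the number of its lines through a point $P$, and $r_H$ for the number of intersection points on $H\in\cB$. The characteristic polynomial is $(t-1)\chi_0(t)$, where
\[
\chi_0(t)=t^2-(d-1)t+\sum_P(m_P-1)-(d-1)
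\]
and $P$ runs over the intersection points. We say that $\cB$ has \emph{type} $(d;d_1,d_2)$ if $\chi_0$ has integer roots $d_1\le d_2$; then $d=d_1+d_2+1$. The type and the numbers $r_H$ are invariants of the lattice.

A local vector field on $\PP^2$ is \emph{logarithmic} if it is tangent to all lines of $\cB$. These fields form a locally free subsheaf $T_\cB\subset T_{\PP^2}$ of rank $2$. Put $E=T_\cB(-1)$, and let $\theta_E$ be the Euler derivation. We use the following standard facts (see \cite{MS01}, or the summary in \cite[\S2.1]{MSS26}):
\[
D(\cB)\cong S\theta_E\oplus\bigoplus_kH^0(E(k)),\qquad c_1(E)=1-d,\qquad c_2(E(k))=\chi_0(k).
\]
In particular, $\cB$ is free with exponents $(1,d_1,d_2)$ if and only if $E\cong\cO(-d_1)\oplus\cO(-d_2)$, and it then has type $(d;d_1,d_2)$. An arrangement of concurrent lines is free.

\subsection{Restriction to a line}
Take affine coordinates $(x,y)$. Consider the line $y=0$ and $n\ge0$ other lines through the origin, and let $g$ be the product of the equations of these $n$ lines, scaled so that $g(x,0)=x^n$. Let $v=A\partial_x+yK\partial_y$ be tangent to all $n+1$ lines. Subtracting $K(x\partial_x+y\partial_y)$ leaves $(A-xK)\partial_x$, which is tangent to the $n$ other lines only if $g$ divides $A-xK$. Hence
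\begin{equation}\label{eq:basis}
v=K\cdot(x\partial_x+y\partial_y)+M\cdot g\partial_x,\qquad A-xK=gM.
\end{equation}
So $x\partial_x+y\partial_y$ and $g\partial_x$ form a local basis of the fields tangent to the $n+1$ lines.

\begin{lemma}\label{lem:restriction}
For each $H\in\cB$ there is an exact sequence
\[
0\longrightarrow\cO_H(r_H-d)\longrightarrow E|_H\longrightarrow\cO_H(1-r_H)\longrightarrow0,
\]
whose surjection is the restriction of vector fields to $H$. If $\cB$ is free of type $(d;d_1,d_2)$, then $r_H\le d_2+1$.
\end{lemma}

The last inequality is contained in \cite[Cor.~1.2]{Abe14}.

\begin{proof}
A logarithmic field restricts to a field on $H$ that vanishes at the $r_H$ intersection points. The resulting map $T_\cB|_H\to\cO_H(2-r_H)$ is onto: by \eqref{eq:basis}, its image contains $x\partial_x$ at an intersection point and $\partial_x$ at any other point. Twist by $-1$; the degree of the kernel follows from $c_1(E)=1-d$. In the free case, a nonzero map $\cO_H(-d_1)\oplus\cO_H(-d_2)\to\cO_H(1-r_H)$ requires $-d_2\le1-r_H$.
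\end{proof}

\section{Reduction to a vector field with isolated zeros}\label{sec:reduction}

In this section and the next we assume:
\begin{equation}\label{eq:hyp}
\text{$\cB$ has type $(d;d_1,d_2)$, is not free, and $r_H\le d_2+1$ for all $H\in\cB$.}\tag{$*$}
\end{equation}
Let $r$ be the least integer with $H^0(E(r))\ne0$, and fix a nonzero section $\theta$ of $E(r)$. Let $Z$ be its zero scheme. Thus $\cI_Z$ is generated by the two coefficients of $\theta$ in a local basis of $T_\cB$. We may also view $\theta$ as a section of $T_{\PP^2}(r-1)$; its zeros in that bundle are called \emph{singular points}. A line is \emph{invariant} if $\theta$ is tangent to it. Points of $Z$ are singular, and so is the common point of any two invariant lines.

\begin{proposition}\label{prop:reduction}
Under \eqref{eq:hyp}:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r\le d_1-1$, and $Z$ is finite of length $(d_1-r)(d_2-r)>0$;
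\item $\theta$ has finitely many singular points;
\item $r_H\le r+1$ for all $H\in\cB$, and $m_P\le r+1$ for all $P\in\PP^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The bundle $E(d_2)$ has $c_1=d_2-d_1\ge0$ and $c_2=0$. By Riemann--Roch its Euler characteristic is $2+c_1(c_1+3)/2>0$. So either $H^0(E(d_2))\neq0$, or $H^2(E(d_2))\cong H^0(E(d_1-3))^*$ is nonzero. In both cases $r\le d_2$.

If $Z$ contained a curve, dividing $\theta$ by its equation would lower $r$. So $Z$ is finite, of length $c_2(E(r))=(d_1-r)(d_2-r)$. If $Z$ were empty, $E$ would be an extension of two line bundles. Such an extension splits on $\PP^2$, and $\cB$ would be free. Hence $(d_1-r)(d_2-r)>0$, and $r\le d_2$ forces $r<d_1$.

(b) Outside $\cB$ the singular points are the points of $Z$. Let $H\in\cB$. Since $Z$ is finite, $\theta|_H$ is a nonzero section of $E(r)|_H$. The subbundle $\cO_H(r+r_H-d)$ from Lemma~\ref{lem:restriction} has negative degree, because $r+r_H\le d_1+d_2=d-1$. So $\theta$ has nonzero image in $\cO_H(r+1-r_H)$. This means that the field induced on $H$ is nonzero, so it has finitely many zeros.

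(c) The nonzero section just found gives $r_H\le r+1$. As $\cB$ is not free, its lines are not concurrent, so some $H\in\cB$ misses $P$. It meets the lines through $P$ in distinct points, whence $m_P\le r_H$.
\end{proof}

\section{The residual inflection curve}\label{sec:inflection}

\subsection{The inflection form}
Represent $\theta$ by an element of $D(\cB)$ of degree $r$, and put
\[
U=\det\begin{pmatrix}x&y&z\\ \theta(x)&\theta(y)&\theta(z)\\ \theta(\theta(x))&\theta(\theta(y))&\theta(\theta(z))\end{pmatrix}\in S_{3r}.
\]
A linear change of coordinates multiplies $U$ by a nonzero constant. In the chart $z=1$, the section $\theta$ is the field $v=A\partial_x+B\partial_y$ with $A=\theta(x)-x\theta(z)$ and $B=\theta(y)-y\theta(z)$. Being a Wronskian, $U$ equals $z^3$ times the Wronskian of $x/z,\,y/z,\,1$, and $\theta$ acts on functions of degree zero as $z^{r-1}v$. So in this chart
\begin{equation}\label{eq:U}
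U=A\,v(B)-B\,v(A)=\det(v,Jv)=A^2B_x+AB(B_y-A_x)-B^2A_y,
\end{equation}
where $J$ is the Jacobian matrix of $(A,B)$.

Suppose that the line $y=0$ is invariant. Write $B=yK$, and put $a(x)=A(x,0)$ and $k(x)=K(x,0)$. By \eqref{eq:U}, $y$ divides $U$, and
\begin{equation}\label{eq:line}
(U/y)|_{y=0}=a\,(k^2+ak'-a'k).
\end{equation}
In particular $U=QR$, where $Q=\prod_{H\in\cB}\alpha_H$. The next lemma shows that $U\ne0$, so $R$ is a nonzero form of degree $3r-d$.

\begin{lemma}\label{lem:simple}
If $\ell=\{\alpha=0\}$ is an invariant line, in $\cB$ or not, then $\alpha^2$ does not divide $U$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:reduction}(b) we can choose coordinates in which $\alpha=y$ and the point $(1:0:0)$ is not singular. Then $a\ne0$, and every line of $\cB\setminus\{\ell\}$ meets $\ell$ inside the chart $z=1$. Moreover $\theta(z)$ does not vanish at $(1,0,0)$. Since $K=\theta(y)/y-\theta(z)$, the polynomial $k$ is nonzero of degree $r$.

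Suppose that $y^2\mid U$. Then \eqref{eq:line} gives $(a/k)'=1$, so $a=(x-x_0)k$ for some $x_0\in\CC$. Let $x_1\ne x_0$, and let $n$ lines of $\cB\setminus\{\ell\}$ pass through $(x_1,0)$. By \eqref{eq:basis}, applied at that point, $(x-x_1)^n$ divides
\[
a-(x-x_1)k=(x_1-x_0)\,k.
\]
Summing over $x_1$, we see that at most $r$ lines of $\cB$ miss the point $(x_0,0)$. By Proposition~\ref{prop:reduction}(c), at most $r+1$ pass through it. Hence $d\le2r+1$. But $d\ge2d_1+1\ge2r+3$.
\end{proof}

\subsection{Local structure at the points of \texorpdfstring{$Z$}{Z}}

\begin{lemma}[residual lemma, {\cite[\S4]{AS26b}}]\label{lem:square}
$R$ lies in $\cI_Z^2$.
\end{lemma}

\begin{proof}
Let $\xi$ be a local logarithmic field, and let $\alpha$ be an affine equation of a line of $\cB$. The partial derivatives of $\alpha$ are constant, so $(J\xi)(\alpha)=\xi(v(\alpha))\in(\alpha)$. Thus $J\xi$ is logarithmic. Write $v=f_1\xi_1+f_2\xi_2$ in a local basis of $T_\cB$, so that $\cI_Z=(f_1,f_2)$. By \eqref{eq:U},
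\[
U=\sum_{i,j}f_if_j\det(\xi_i,J\xi_j).
\]
Two logarithmic fields are proportional along each line of $\cB$, so $Q$ divides each of these determinants.
\end{proof}

\begin{lemma}\label{lem:three}
If a point $P\in Z$ lies on a line $H\in\cB$, then $R|_H$ vanishes to order at least $3$ at $P$.
\end{lemma}

\begin{proof}
Take $P$ as the origin and $H=\{y=0\}$, and use \eqref{eq:basis} with $n=m_P-1$. Since $P\in Z$, both $K$ and $M$ vanish at $P$. So $x$ divides $k$, and $x^{n+1}$ divides $c:=a-xk=x^nM(x,0)$. Near $P$ the polynomial $Q$ is a unit times $yg$. Substituting $a=xk+c$ in the second factor of \eqref{eq:line}, we get, up to a unit,
\[
x^nR(x,0)=a\,(ck'-c'k).
\]
If $n\ge1$, then $x^2\mid a$ and $x^{n+1}\mid ck'-c'k$. If $n=0$, then $x\mid a$, and $x^2\mid ck'-c'k$ because $x$ divides both $c$ and $k$. In both cases $x^{n+3}$ divides the right-hand side.
\end{proof}

\begin{lemma}\label{lem:jordan}
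Suppose that the origin is a singular point and that $U$ is a unit times $y^2$ near it. Then the line $y=0$ is invariant.
\end{lemma}

\begin{proof}
Let $J_0=\left(\begin{smallmatrix}\lambda&\beta\\ \gamma&\mu\end{smallmatrix}\right)$ be the value of $J$ at the origin, and let $w=(x,y)^{T}$. The quadratic part of $U=\det(v,Jv)$ is
\[
\det(J_0w,J_0^2w)=\det J_0\cdot\bigl(\gamma x^2+(\mu-\lambda)xy-\beta y^2\bigr).
\]
It is a nonzero multiple of $y^2$, so $\gamma=0$ and $\lambda=\mu\ne0$.

Suppose that $y=0$ is not invariant. Then $B(x,0)=bx^n+\cdots$ with $b\ne0$, and $n\ge2$ because $\gamma=0$. Also $A(x,0)=\lambda x+\cdots$. Put $y=0$ in the last expression of \eqref{eq:U}. Its first term begins with $n\lambda^2b\,x^{n+1}$. The second has order at least $n+2$, because $B_y-A_x$ vanishes at the origin. The third has order at least $2n\ge n+2$. So $U(x,0)\not\equiv0$, contrary to the hypothesis.
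\end{proof}

\subsection{Residual curves of degree at most two}

\begin{proposition}\label{prop:conic}
Under \eqref{eq:hyp} we have $3r-d\ge2$. If equality holds, then $Z$ has length $1$.
\end{proposition}

\begin{proof}
Choose $P\in Z$ and take it as the origin. By Lemma~\ref{lem:square}, the nonzero form $R$ vanishes to order at least $2$ at $P$, so $3r-d=\deg R\ge2$. If $\deg R=2$, then in suitable coordinates $R$ is a constant multiple of $y^2$ or of $xy$.

\emph{Case $R=y^2$.} By Lemma~\ref{lem:simple}, the line $y=0$ is not invariant; in particular it is not in $\cB$. On any other line through $P$, the form $R$ vanishes to order exactly $2$ at $P$. By Lemma~\ref{lem:three}, no line of $\cB$ passes through $P$. So $U=Qy^2$ with $Q(P)\ne0$, and Lemma~\ref{lem:jordan} shows that $y=0$ is invariant. This is a contradiction.

\emph{Case $R=xy$.} The conic is singular only at $P$, so $Z$ is supported at $P$. The partial derivatives of an element of $\cI_Z^2$ lie in $\cI_Z$. Hence $x,y\in\cI_Z$, and $Z$ has length $1$.
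\end{proof}

\section{Results}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The condition $r_H\le d_2+1$ is necessary by Lemma~\ref{lem:restriction}. Suppose that it holds for all $H$ and that $\cB$ is not free. This is \eqref{eq:hyp}, so Proposition~\ref{prop:reduction}(a) gives
\[
3r-d\le3(d_1-1)-(d_1+d_2+1)=2d_1-d_2-4\le2.
\]
By Proposition~\ref{prop:conic}, $3r-d=2$ and $(d_1-r)(d_2-r)=1$. The second equation gives $d_1=d_2=r+1$ and $d=2r+3$, and the first then gives $r=5$. So $(d_1,d_2)=(6,6)$, which was excluded.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\cA$ have $d$ lines and exponents $(1,d_1,d_2)$, with $d_1\le d_2$. If $d=16$, then $d_1\le7$ and $d_2\ge8$. If $d=15$, then $d_1\le6$ and $d_2\ge8$, since $(7,7)$ is excluded. In both cases $d_2\ge2d_1-6$ and $(d_1,d_2)\neq(6,6)$. By Lemma~\ref{lem:restriction}, $r_H\le d_2+1$ for all $H\in\cA$. The arrangement $\cB$ has the same type and the same numbers $r_H$, so it is free by Theorem~\ref{thm:criterion}.
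\end{proof}

\subsection{The type \texorpdfstring{$(15;7,7)$}{(15;7,7)}}\label{subsec:77}
Let $\cB$ be a non-free arrangement with the lattice of a free arrangement of this type. Propositions~\ref{prop:reduction} and~\ref{prop:conic} give $r=6$ and $r_H\le7$ for all $H$. The scheme $Z$ is a single point, and $R$ is a cubic that is singular there.

These conclusions are not contradictory, because \eqref{eq:hyp} can hold in this type. Consider
\[
Q=xyz\cdot\frac{x^5-y^5}{x-y}\cdot\frac{y^5-z^5}{y-z}\cdot\frac{z^5-x^5}{z-x},
\]
whose lattice is called $N_3$ in \cite{AS26a}. It has $3$ sextuple, $12$ triple and $24$ double points, so its type is $(15;7,7)$. Each line carries $6$ or $7$ intersection points. The derivation $x^6\partial_x+y^6\partial_y+z^6\partial_z$ is logarithmic of degree $6$ and is not a multiple of $\theta_E$, so the arrangement is not free.

Thus the hypothesis $d_2\ge2d_1-6$ of Theorem~\ref{thm:criterion} cannot be weakened to $d_2\ge2d_1-7$. Our argument uses the free arrangement only through its type and the inequality $r_H\le d_2+1$. A proof by hand for the type $(15;7,7)$ would have to use more.

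\begin{thebibliography}{BBJKL21}

\bibitem[Abe13]{Abe13} T. Abe, \emph{Chambers of $2$-affine arrangements and freeness of $3$-arrangements}, J. Algebraic Combin. \textbf{38} (2013), 65--78.

\bibitem[Abe14]{Abe14} T. Abe, \emph{Roots of characteristic polynomials and intersection points of line arrangements}, J. Singul. \textbf{8} (2014), 100--116.

\bibitem[AS26a]{AS26a} C. Anghel and R. Stan, \emph{Terao's freeness conjecture for arrangements of 15 and 16 lines}, arXiv:2610.25868.

\bibitem[AS26b]{AS26b} C. Anghel and R. Stan, \emph{The generic splitting type of the logarithmic bundle of an arrangement of at most sixteen lines is combinatorial}, arXiv:2610.31556.

\bibitem[AS26c]{AS26c} C. Anghel and R. Stan, \emph{The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, arXiv:2612.47159.

\bibitem[BBJKL21]{BBJKL21} M. Barakat, R. Behrends, C. Jefferson, L. K\"uhne and M. Leuner, \emph{On the generation of rank $3$ simple matroids with an application to Terao's freeness conjecture}, SIAM J. Discrete Math. \textbf{35} (2021), 1201--1223.

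\bibitem[BK23]{BK23} M. Barakat and L. K\"uhne, \emph{Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture}, Math. Comp. \textbf{92} (2023), 1431--1452.

\bibitem[DIM19]{DIM19} A. Dimca, D. Ibadula and A. M\u{a}cinic, \emph{Freeness for 13 lines arrangements is combinatorial}, Discrete Math. \textbf{342} (2019), 2445--2453.

\bibitem[FV14]{FV14} D. Faenzi and J. Vall\`es, \emph{Logarithmic bundles and line arrangements, an approach via the standard construction}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 675--694.

\bibitem[MSS26]{MSS26} F. Monteiro, H. N. S\'a Earp and T. S. R. Silva, \emph{Foliations, free cores, and Terao's conjecture for seventeen lines}, arXiv:2611.14689.

\bibitem[MS01]{MS01} M. Musta\c{t}\u{a} and H. Schenck, \emph{The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719.

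\bibitem[OT92]{OT92} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem[Per01]{Per01} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

\bibitem[Ter81]{Ter81} H. Terao, \emph{Generalized exponents of a free arrangement of hyperplanes and Shepherd--Todd--Brieskorn formula}, Invent. Math. \textbf{63} (1981), 159--179.

\end{thebibliography}

\end{document}
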